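\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{introductiontheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
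\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\rmap}{\dashrightarrow}

\title[Rigid Fano varieties with free birational groups]{Birationally rigid Fano varieties with free groups of birational transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every non-trivial free group of finite rank is the group of birational transformations of a birationally rigid complex Fano variety. In particular, this group can be infinite without containing any non-trivial element of finite order. The same construction realizes $\GL_3(\ZZ)$, and gives birationally solid Fano varieties of any finite pliability $p\geq 3$. The examples are terminal $\QQ$-factorial weighted complete intersections, and their Fano index can be prescribed arbitrarily.
\end{abstract}

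\maketitle

\section{Introduction}

\subsection{Torsion in the birational group of a Fano variety}
In this paper a \emph{Fano variety} is a complex projective variety $X$ with terminal $\QQ$-factorial singularities, Picard rank one and $-K_X$ ample. It is \emph{birationally rigid} if every Mori fibre space birational to $X$ is isomorphic to $X$.

Rigid Fano varieties are the main class of uniruled varieties whose group $\Bir(X)$ can be computed. For a smooth quartic threefold the group is finite \cite{IM}. For general members of the $95$ families of weighted threefold hypersurfaces of index one, it is generated by the finite group $\Aut(X)$ and finitely many involutions \cite{CPR}, whose relations are described in \cite{CP}. As far as we know, in every rigid example computed so far, $\Bir(X)$ is generated by elements of finite order.

This leads to two questions. Is $\Bir(X)$ generated by torsion whenever $X$ is a rigid Fano variety? And, rigid or not, can a Fano variety have a non-trivial torsion-free birational group?

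The first is a variant of a question of Cheltsov \cite{Che} on generation by regularizable maps. Lin and Shinder \cite{LS} proved that $\Bir(\PP^n_\CC)$, $n\geq 4$, is not generated by such maps, hence not by torsion; but $\PP^n$ is far from rigid, and its group contains a great deal of torsion. The second arises from the work of Chen, Ji and Stapleton \cite{CJS}. They prove that $\Bir(X)$ is torsion-free for very general Fano hypersurfaces in a range of degrees, and raise the issue of how far this is from $\Bir(X)$ being trivial.

Our main result answers both questions. Recall that the \emph{Fano index} of $X$ is the largest integer dividing $-K_X$ in $\Cl(X)$.

\begin{introductiontheorem}\label{thm:free}
For all integers $k\geq 1$ and $\iota\geq 1$, there is a birationally rigid Fano variety $X$ of Fano index $\iota$ such that $\Bir(X)$ is a free group of rank $k$. In particular, there is one with $\Bir(X)\cong\ZZ$.
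\end{introductiontheorem}

The freedom in the index contrasts with what is known in dimension three. There, a quasi-smooth weighted hypersurface is rigid if and only if its index is one \cite{ACP}, and the existence of any rigid example of higher index is asked in \cite[Question 69]{DO}.

\subsection{An example with property (T)}
Free products are a recurring feature of infinite birational groups, both for rigid threefolds \cite{CP} and, as quotients, for Cremona groups \cite{BLZ}. Our second result shows that very different groups occur.

\begin{introductiontheorem}\label{thm:GL}
For every $\iota\geq 1$ there is a birationally rigid Fano variety $X$ of Fano index $\iota$ with $\Bir(X)\cong\GL_3(\ZZ)$.
\end{introductiontheorem}

This group is infinite and has Kazhdan's property (T). Thus it has no quotient that is a non-trivial free product.

\subsection{Pliability}
A Fano variety is \emph{birationally solid} if all Mori fibre spaces birational to it are Fano varieties. Its \emph{pliability} is then the number of their isomorphism classes. Examples of pliability two and three are due to Corti--Mella \cite{CM} and Okada \cite{Oka}. We show that every finite value occurs.

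\begin{introductiontheorem}\label{thm:pliability}
For all $p\geq 3$ and $\iota\geq 1$, there is a birationally solid Fano variety of pliability exactly $p$, all of whose Fano models have index $\iota$.
\end{introductiontheorem}

The three theorems come from a single construction, which transfers birational geometry from Calabi--Yau varieties to Fano varieties. We pull back a graded family of Calabi--Yau varieties to a weighted projective space, and then contract some horizontal divisors. The weights are chosen so that the anticanonical class is positive but very small. A norm estimate then shows that the contracted divisors are the only possible maximal singularities. Untwisting them becomes a problem of reduction theory on the generic fibre.

For Theorems \ref{thm:free} and \ref{thm:pliability}, the fibres are complete intersections of multidegree one in products of projective spaces. Their determinantal transformations go back to Cayley (see \cite{FGGL}), and the free groups they generate on Calabi--Yau manifolds were found by Hoff, Stenger and Y\'a\~nez \cite{HSY}. For Theorem \ref{thm:GL}, the fibres are cubes of elliptic curves, and we use the affine moduli space of four-pointed genus one curves of Lekili and Polishchuk \cite{LP}. We reprove what we need about both families. The principle that large weights force mild singularities on anticanonical divisors is familiar from the work of Johnson and Koll\'ar \cite{JK}.

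\section{Preliminaries}

We work over $\CC$.

\subsection{Log discrepancies and the Noether--Fano inequality}
For a prime divisor $G$ over a $\QQ$-Gorenstein variety $X$, we write $A_X(G)$ for its log discrepancy, that is, its discrepancy plus one. Let $D$ be a $\QQ$-Cartier $\QQ$-divisor, not necessarily effective, or a rational multiple of a linear system. The pair $(X,D)$ is \emph{log canonical} if $A_X(G)-\ord_G D\geq 0$ for all $G$. It is \emph{canonical} if $A_X(G)-\ord_G D\geq 1$ for all exceptional $G$.

We use the following standard facts.
\begin{itemize}
\item Being log canonical, or klt, is invariant under crepant pullback by a finite surjective morphism \cite[Proposition 5.20]{KM}.
\item If a normal Cartier divisor $Z$ in a normal $\QQ$-Gorenstein variety $X$ is klt, then $(X,Z)$ is plt near $Z$ \cite[Theorem 5.50]{KM}.
\item A non-zero polynomial $N$ satisfies $\ord_G N\leq \deg(N)\,A_{\Aff^n}(G)$ for every $G$ over $\Aff^n$, because its multiplicities are at most $\deg N$ \cite[Proposition 9.5.13]{Laz}.
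\end{itemize}

\begin{theorem}[Noether--Fano; {\cite[Theorem 4.2]{Cor}}]\label{thm:NF}
Let $\varphi\colon X\rmap X'$ be a birational map from a Fano variety to the total space of a Mori fibre space $X'\to B'$. Let $\cM$ be the strict transform on $X$ of a very ample complete linear system $\lvert -\mu'K_{X'}+D'\rvert$, where $D'$ is the pullback of an ample divisor on $B'$. Define $c$ by $K_X+c\cM\sim_\QQ 0$. If $(X,c\cM)$ is canonical, then $\varphi$ is an isomorphism.
\end{theorem}

The proof in \cite{Cor} is written for threefolds and is valid in every dimension.

\subsection{Forms without symmetries}
Let $a\geq 3$ and $b=a+1$. Let $\CC[x]=\CC[x',x'']$ be the polynomial ring in $r'$ variables $x'_i$ of degree $a$ and $r''$ variables $x''_i$ of degree $b$. Its graded automorphisms form the group $\GL_{r'}\times\GL_{r''}$. We call such an automorphism \emph{scalar} if it is given by $(x',x'')\mapsto(\lambda^ax',\lambda^bx'')$ for some $\lambda\in\CC^*$.

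\begin{lemma}\label{lem:forms}
Let $e\geq 2ab$ be a multiple of $ab$, and suppose that $r',r''\geq m+13$. If a graded automorphism of finite order preserves a general non-zero subspace of $\CC[x]_e$ of dimension at most $m$, then it is scalar.
\end{lemma}

\begin{proof}
Let $\alpha$ be diagonal. Suppose that all monomials of degree $ab$ have the same eigenvalue. Then $\alpha$ multiplies $x'$ and $x''$ by constants $\lambda'$ and $\lambda''$ with $(\lambda')^b=(\lambda'')^a$, so it is scalar, with $\lambda=\lambda''/\lambda'$.

So if $\alpha$ is not scalar, there are monomials $u_1,u_2$ of degree $ab$ with different eigenvalues. For each monomial $u$ of degree $e-ab$, a given eigenspace contains at most one of $uu_1$ and $uu_2$. Its codimension in $\CC[x]_e$ is therefore at least
\[
\tfrac12\dim\CC[x]_{e-ab}\geq\tfrac12\dim\CC[x]_{ab}\geq \tfrac1{12}\left((r')^3+(r'')^3\right).
\]
These eigenspaces are spanned by monomials, so there are finitely many of them. Their translates under $\GL_{r'}\times\GL_{r''}$ lie in a closed cone of codimension at least $\frac1{12}((r')^3+(r'')^3)-(r')^2-(r'')^2\geq m$. A general subspace of dimension at most $m$ meets this cone only at the origin. It thus contains no eigenvector of a non-scalar automorphism of finite order.
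\end{proof}

\section{The construction}

Let $S=\Spec\CC[t_1,\dots,t_m]$, with the $\Gm$-action given by positive degrees $\deg t_j=d_j$.

\begin{definition}
A \textbf{Calabi--Yau family} over $S$ is a $\Gm$-invariant closed subvariety $\cY$ of the product of $S$ and a projective space with a linear action, such that:
\begin{enumerate}
\item $\cY\to S$ is surjective, with geometrically integral generic fibre, whose dimension we denote by $f$;
\item $\cY$ has terminal singularities and $K_\cY\sim 0$.
\end{enumerate}
A \textbf{frame} is a finite set $\Phi$ of invariant prime divisors on $\cY$, each dominating $S$ with geometrically integral generic fibre, together with an equivariant birational map
\[
\cY\setminus\textstyle\bigcup_{E\in\Phi}E\ \rmap\ \Aff=\Spec\CC[y_1,\dots,y_{m+f}]
\]
which is an isomorphism in codimension one. We require that the $y_i$ be homogeneous of degrees $e_i>0$, and that $\kappa=\sum d_j-\sum e_i$ be positive.
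\end{definition}

For the rest of this section we fix a framed family and an integer $\iota\geq1$. The functions $t_j$ are regular on $\Aff$, so $t_j=c_j(y)$ for homogeneous polynomials $c_j$. Since units on $\Aff$ are constant, the form $\Omega=dy_1\wedge\dots\wedge dy_{m+f}$ generates $\omega_\cY$.

\begin{remark}\label{rem:pole}
Every $E\in\Phi$ is a pole of some $y_i$. Otherwise $E$ would have a centre on $\Aff$, with discrepancy $\ord_E\Omega=0$. As $\Aff$ is smooth, $E$ would be a divisor on $\Aff$, contrary to the definition of a frame.
\end{remark}

Choose $a\geq 3$ and put $b=a+1$. Then choose a multiple $w\geq 2ab$ of $ab$ and integers $r',r''$ with
\begin{equation}\label{eq:parameters}
ar'+br''=\kappa w+\iota,\qquad r',r''\geq\max\{2b,\ m+13\}.
\end{equation}
This is possible for all large $w$, because $a$ and $b$ are coprime. Set $n=r'+r''$, $U=\Spec\CC[x]\setminus\{0\}$ and $L=\CC(x)$.

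Let $T_j\in\CC[x]_{wd_j}$ be general forms. In each of these degrees the forms have no common zero on $U$. Hence $T_1,\dots,T_m$ is a regular sequence, and $T\colon U\to S$ is dominant. Giving $y_i$ the degree $we_i$, we define
\[
R=\CC[x,y]\big/\bigl(c_j(y)-T_j(x)\bigr)_{1\le j\le m},\qquad X=\Proj R.
\]
We also use the auxiliary model
\[
\hY=U\times_S\cY,\qquad Y=\hY/\Gm,
\]
where $\lambda\in\Gm$ acts on $\cY$ through $\lambda^w$. The quotient $Y$ is a closed subscheme of a projective bundle over $\Proj\CC[x]$. The generic fibre $\cY_L$ of $\hY\to U$ is the generic fibre of $\cY\to S$ with scalars extended to $L$.

\begin{remark}\label{rem:Bertini}
We use Bertini's theorem in the following form. The variety of triples $(T,x,P)$ with $P\in\cY$ lying over $T(x)$ is an affine space bundle over $U\times\cY$, and $\hY$ is its fibre over $T$. So, for general $T$, the scheme $\hY$ is normal of pure dimension $n+f$, and a given closed subset of $U\times\cY$ meets it in the expected codimension. By generic smoothness, a log resolution of a given pair on an open subset of $U\times\cY$ restricts to a log resolution over $\hY$, with the same discrepancies. In particular $\hY$ is terminal, and given log canonical pairs restrict to log canonical pairs. The same holds with $\Aff$ in place of $\cY$.
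\end{remark}

\begin{proposition}\label{prop:basic}
The ring $R$ is factorial, and $\Cl(X)=\ZZ H$, where $H^0(X,\mu H)=R_\mu$. We have $K_X\sim-\iota H$. Each $E\in\Phi$ pulls back to a prime divisor on $Y$, again denoted by $E$. The natural map $Y\rmap X$ is a birational contraction whose exceptional divisors are exactly these.
\end{proposition}

\begin{proof}
By Remark \ref{rem:Bertini}, $\Spec R$ is smooth of dimension $n+f$ outside $\{x=0\}$. That locus has dimension at most $m+f\leq n+f-4$. So $R$ is a graded complete intersection, regular in codimension three. Such a ring is factorial by Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA2}. The action of $\Gm$ is free outside $\{x'=0\}\cup\{x''=0\}$, which has codimension at least two. This gives the class group. The module $\omega_R$ is generated by
\[
\eta=\operatorname{Res}\frac{dx\wedge\Omega}{\prod_j(t_j-T_j(x))},
\]
which has degree $ar'+br''-\kappa w=\iota$. Thus $K_X\sim-\iota H$.

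Outside a subset of codimension two in $\cY$, each $E\in\Phi$ is flat with geometrically integral fibres over an open subset of $S$. By Remark \ref{rem:Bertini}, its pullback to $\hY$ is therefore a prime divisor. By the same remark, the complement of these pullbacks is isomorphic to $\Spec R$ in codimension one. Taking quotients proves the last assertion.
\end{proof}

The form $\eta$ also generates $\omega_{\hY}$. A non-zero $F\in R_\mu$ is a homogeneous rational function on $\hY$, so it defines divisors $\dv_XF$ and $\dv_YF$. Both are $\QQ$-Cartier, but the second need not be effective. Let $\bar\eta$ be the contraction of $\eta$ with the Euler vector field. The rational pluricanonical form $\bar\eta^{\otimes\mu}/F^\iota$ has divisor $-\iota\dv_XF$ on $X$ and $-\iota\dv_YF$ on $Y$. Hence, for every prime divisor $G$ over $X$,
\begin{equation}\label{eq:crepant}
A_X(G)-\frac\iota\mu\ord_G\dv_XF=A_Y(G)-\frac\iota\mu\ord_G\dv_YF .
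\end{equation}

\begin{remark}\label{rem:slice}
A pair on $Y$ is log canonical if and only if its pullback to $\hY$ is. Indeed, let $\Sigma\subset\hY$ be the slice on which one of the coordinates $x$ equals $1$. Then $\Gm\times\Sigma\to\hY$ is \'etale, while $\Sigma$ is finite and \'etale in codimension one over an open subset of $Y$. These open subsets cover $Y$.
\end{remark}

\begin{lemma}\label{lem:mld}
Every divisor $G$ exceptional over $Y$ satisfies $A_Y(G)\geq2$.
\end{lemma}

\begin{proof}
Outside $\{x'=0\}\cup\{x''=0\}$, the map $\hY\to Y$ is a $\Gm$-torsor. There $Y$ is terminal and $K_Y$ is Cartier, which settles the case where the centre of $G$ meets this open set.

Suppose that the centre lies in $\{x''=0\}$. The pair $(Y,\sum_i\dv_Yx''_i)$ is log canonical by Remarks \ref{rem:Bertini} and \ref{rem:slice}. Near the centre, each divisor $a\dv_Yx''_i$ is Cartier, with an equation of the form $(x_i'')^a/(x_j')^b$. Therefore
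\[
A_Y(G)\geq\sum_i\ord_G\dv_Yx''_i\geq r''/a\geq2.
\]
If the centre lies in $\{x'=0\}$, the same argument gives $A_Y(G)\geq r'/b\geq 2$.
\end{proof}

\begin{corollary}\label{cor:Fano}
The variety $X$ is a Fano variety of index $\iota$.
\end{corollary}

\begin{proof}
It remains to show that $X$ is terminal. Let $G$ be exceptional over $X$, and choose $F\in\CC[x]_{ab}$ that does not vanish on the centre of $G$ in $Y$. By \eqref{eq:crepant},
\[
A_X(G)=A_Y(G)+\frac{\iota}{ab}\ord_G\dv_XF.
\]
If $G$ is exceptional over $Y$, this is at least $2$. Otherwise $G\in\Phi$. By Remark \ref{rem:pole}, some function $y_i^{ab}/F^{we_i}$ then has a pole along $G$. So the centre of $G$ in $X$ lies in $\dv_XF$, and $A_X(G)>1$.
\end{proof}

The next estimate is the main step. Its point is that the constant does not depend on the parameters.

\begin{proposition}\label{prop:estimate}
There is a constant $C$, depending only on the framed family, with the following property. For every choice of $a,w,r',r''$ as above and general $T$,
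\[
\ord_G\dv_YF\leq\frac{C\mu}{a}\,A_Y(G)
\]
for all $\mu>0$, all non-zero $F\in R_\mu$ and all prime divisors $G$ over $Y$.
\end{proposition}

\begin{proof}
Cover $\cY$ by finitely many affine open subsets. For each of them, say $W$, we make the following choices, none of which involves the parameters.
\begin{itemize}
\item Choose regular functions $z_1,\dots,z_f$ on $W$ forming a transcendence basis of $\CC(\cY)$ over $\CC(t)$. Fix a basis of $\CC(\cY)$ over $\CC(t,z)$, with $\nu$ elements.
\item Choose a non-zero $g\in\CC[t,z]$ such that multiplication by each $gy_i$ has a matrix with entries in $\CC[t,z]$. Let $D$ bound the ordinary degrees of $g$ and of these entries.
\item Write $dt\wedge dz=J\Omega$, where $J$ is a non-zero regular function on $W$. Choose a rational $\varepsilon>0$ such that $(W,\varepsilon\dv J)$ is log canonical.
\end{itemize}
Let $d=\max d_j$, and let $C$ be the largest of the numbers $\nu(1+Dd)(1+\varepsilon^{-1})$.

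By Remark \ref{rem:slice}, it is enough to prove the inequality on $\hY$. So let $G$ be a prime divisor over the preimage $\widehat W\subset\hY$ of some $W$.

\smallskip\noindent\textbf{Step 1:} \emph{passing to a norm.}
Write $F=\sum_I F_I(x)y^I$. The ordinary degree of each $F_I$ is at most $\mu/a$, and $\lvert I\rvert\leq\delta=\lfloor\mu/w\rfloor$. Since the generic fibre of $\cY\to S$ is geometrically integral, our basis is also a basis of $\CC(\hY)$ over $\CC(x,z)$. Put
\[
F'=g^\delta F=\sum_I F_I\,g^{\delta-\lvert I\rvert}(gy)^I.
\]
Each $T_j$ has ordinary degree at most $wd/a$. After substituting $t=T(x)$, the matrix of multiplication by $F'$ thus has entries in $\CC[x,z]$ of ordinary degree at most
\[
\frac\mu a+\delta D\,\frac{wd}{a}\leq(1+Dd)\frac\mu a.
\]
Its determinant $N\in\CC[x,z]$ is non-zero and has degree at most $\nu(1+Dd)\mu/a$. By the Cayley--Hamilton theorem, both $F'$ and $N/F'$ are integral over $\CC[x,z]$, so they are regular on $\widehat W$. As $g$ is regular too,
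\[
\ord_GF\leq\ord_GF'\leq\ord_GN.
\]

\smallskip\noindent\textbf{Step 2:} \emph{comparing log discrepancies.}
The morphism $(x,z)\colon\widehat W\to\Aff^{n+f}$ is dominant and generically finite, and it pulls $dx\wedge dz$ back to $\pm J\eta$. The restriction of $\ord_G$ to $\CC(x,z)$ is $\rho\ord_{G_0}$, for an integer $\rho\geq1$ and a prime divisor $G_0$ over $\Aff^{n+f}$. The ramification formula gives
\[
\rho\,A_{\Aff^{n+f}}(G_0)=A_{\hY}(G)+\ord_GJ\leq(1+\varepsilon^{-1})A_{\hY}(G),
\]
because $(\widehat W,\varepsilon\dv J)$ is log canonical by Remark \ref{rem:Bertini}. Consequently
\[
\ord_GN\leq\deg(N)\,\rho\,A_{\Aff^{n+f}}(G_0)\leq\frac{C\mu}aA_{\hY}(G).\qedhere
\]
\end{proof}

\emph{From now on we take $a\geq 2\iota C$.} When we use finitely many framed families over the same $S$ and with the same $\kappa$, we take the same parameters and the same $T$ for all of them.

Since $R$ is factorial, the classes $[E]$, $E\in\Phi$, generate $\Cl(\cY_L)$. For a mobile linear system $\cM\subset\lvert\mu H\rvert$, let $[\cM]\in\Cl(\cY_L)$ be the class of the strict transform of a general member. This class is effective. If the member is $\dv_XF$, then
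\[
[\cM]=-\sum_{E\in\Phi}\ord_E(F)\,[E].
\]

\begin{corollary}\label{cor:canonical}
Suppose that the classes $[E]$, $E\in\Phi$, are linearly independent, and that $[\cM]$ is a non-negative combination of them. Then $(X,\frac\iota\mu\cM)$ is canonical.
\end{corollary}

\begin{proof}
Let $\dv_XF$ be a general member, and let $G$ be exceptional over $X$. If $G$ is exceptional over $Y$, the right side of \eqref{eq:crepant} is at least $\frac12A_Y(G)\geq1$, by Proposition \ref{prop:estimate} and Lemma \ref{lem:mld}. Otherwise $G\in\Phi$. Then $\ord_GF\leq0$ by assumption, and the right side is again at least $1$.
\end{proof}

\begin{remark}\label{rem:maps}
An equivariant birational map over $S$ between two framed families induces a birational map $\chi$ between the associated Fano varieties. If the map of generic fibres is an isomorphism in codimension one, then $[\chi_*\cM]$ is the pushforward of $[\cM]$.
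\end{remark}

\begin{remark}\label{rem:aut}
Suppose that $X$ is birationally rigid. Then the linear algebraic group $\Aut(X)$ is finite, since otherwise $X$ would be birational to a product $Z\times\PP^1$. Each automorphism of $X$ fixes the class $H$. So it lifts to a graded automorphism of $R$, unique up to $\Gm$, and the lift can be chosen of finite order. It preserves $R_a=\langle x'\rangle$ and $R_b=\langle x''\rangle$, and hence the subring $\CC[x]$.
\end{remark}

\section{Consequences}

\subsection{Determinantal families and pliability}\label{sec:tensors}
Fix $p\geq3$ and positive integers $\theta_i$, $i\in\ZZ/p$. Let $\mathbf e_0,\dots,\mathbf e_3$ be the standard basis of $\CC^4$. A $p$-linear form $t$ on $\CC^4$, with slots indexed by $\ZZ/p$, has coordinates $t_u$ indexed by the words $u\in\{0,1,2,3\}^{\ZZ/p}$. We set
\[
\deg t_u=1+\sum_{i\,:\,u_i=0}\theta_i,
\]
and consider two cases:
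\begin{enumerate}
\item[(A)] the $\theta_i$ are pairwise distinct, and $S$ is the space of all forms;
\item[(B)] $p$ is odd, all $\theta_i$ equal $1$, and $S$ is the space of forms invariant under cyclic permutation of the slots.
\end{enumerate}
In case (B), the coordinates on $S$ are indexed by cyclic classes of words. In both cases, $S$ contains $\ell^{\otimes p}$ for every linear form $\ell$.

For $i\in\ZZ/p$, let $\cY_i\subset S\times\prod_{j\neq i}\PP^3$ be the set of $(t,(P_j))$ such that inserting $P_j$ in slot $j$, for all $j\neq i$, gives the zero linear form. We use affine coordinates $P_j=(1:y_{j1}:y_{j2}:y_{j3})$, with $\deg y_{jl}=\theta_j$. Let $E_j\subset\cY_i$ be the divisor where the first homogeneous coordinate of $P_j$ vanishes, and let $h_j$ be its class on the generic fibre.

\begin{lemma}\label{lem:tensorframe}
Each $\cY_i$ is a smooth Calabi--Yau family with frame $\{E_j\}_{j\neq i}$, and $\kappa$ does not depend on $i$. The classes $h_j$ are linearly independent. If $\sum q_jh_j$ is effective, then $\sum q_j\geq0$.
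\end{lemma}

\begin{proof}
For fixed points $P_j$, the forms $\ell^{\otimes p}$ show that the four equations of $\cY_i$ are independent linear conditions on $t$. So $\cY_i$ and the $E_j$ are vector bundles over products of projective spaces, and $K_{\cY_i}\sim0$ by adjunction. Their generic fibres over $S$ are smooth complete intersections of ample divisors, of dimensions $f=3p-7\geq2$ and $f-1$. They are therefore geometrically integral. The $h_j$ are independent by the Lefschetz theorem. They all have the same positive degree with respect to $\sum h_j$, which gives the last assertion.

Outside the $E_j$, the equations are polynomials $f_0,\dots,f_3$ in $t$ and $y$, where $f_l$ is obtained by inserting $\mathbf e_l$ in slot $i$. For $l\geq1$, the term of $f_l$ free of $y$ is a coordinate $t_u$ whose word has a single non-zero letter. This coordinate occurs nowhere else in $f_1,f_2,f_3$. The coordinate $t_{0\cdots0}$ occurs only as the term of $f_0$ free of $y$. Eliminating these four coordinates leaves a polynomial ring. Counting degrees gives $\kappa=4+\sum_j\theta_j$, where the sum is over all of $\ZZ/p$.
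\end{proof}

\begin{lemma}\label{lem:flop}
For $i\neq j$ there is an equivariant birational map $\psi_{ij}\colon\cY_i\rmap\cY_j$ over $S$, with inverse $\psi_{ji}$, which is an isomorphism in codimension one. It acts on classes by
\begin{equation}\label{eq:flop}
\sum_{l\neq i}q_lh_l\ \longmapsto\ -q_jh_i+\sum_{l\neq i,j}(q_l+3q_j)h_l .
\end{equation}
\end{lemma}

\begin{proof}
Inserting the points $P_l$, $l\neq i,j$, in $t$ gives a $4\times4$ matrix $M$. The equations of $\cY_i$ and $\cY_j$ are $MP_j=0$ and $P_i^{\top}M=0$ respectively. Replacing the right kernel by the left kernel identifies the open subsets where $M$ has rank $3$. This defines $\psi_{ij}$. On these subsets the adjugate of $M$ is a non-zero multiple of $P_jP_i^\top$, so $h_i+h_j=3\sum_{l\neq i,j}h_l$. It remains to show that the locus $Z\subset\cY_i$ where $M$ has rank at most $2$ has codimension at least two.

Fix all the points $P_l$, $l\neq i$. The matrices $M$ that arise from the fibre of $\cY_i$ over them form a linear space $\Lambda$. In a basis whose last vector is $P_j$, each has last column zero; the rest consists of a $3\times3$ block $M'$ above a row $M''$. The forms $\ell^{\otimes p}$ span a space that produces every symmetric $4\times 4$ matrix. So $\Lambda$ contains the space $\Lambda_0$ defined by the conditions that $M'$ is symmetric and $M''=0$. In particular, $Z$ is a proper subset of every fibre.

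For general points, $\Lambda$ also contains a matrix $M_1$ with $M_1''\neq0$, that is, with $P_j^\top M_1\neq0$. This condition is open, so one example is enough. Take $P_j=\mathbf e_1$ and all other $P_l=\mathbf e_0$. Let $u$ be the word with letter $1$ at $i$, letter $2$ at $j$ and $0$ elsewhere. Let $t$ be the indicator function of $u$ in case (A), and of its cyclic class in case (B). In both cases $M=\mathbf e_1\mathbf e_2^\top$; in case (B) this uses that $p$ is odd. This matrix has the required properties.

Consider now the seven-dimensional space $\Lambda_0\oplus\CC M_1$. The matrices of rank at most $2$ in $\Lambda_0$ form a set of dimension $5$. A matrix in $\Lambda_0+M_1$ has rank at most $2$ exactly when the restriction of $M'$ to the plane $\ker M_1''$ has rank at most $1$. Restriction maps $\Lambda_0+M_1$, with one-dimensional fibres, onto an affine hyperplane in the space of $3\times2$ matrices. The cone of $3\times 2$ matrices of rank at most $1$ is irreducible of dimension $4$, and lies in no affine hyperplane. So the locus in $\Lambda_0+M_1$ has dimension at most $4$.

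Altogether, the cone of matrices of rank at most $2$ has codimension at least two in $\Lambda_0\oplus\CC M_1$, and hence in $\Lambda$. Thus $Z$ has codimension at least two in the general fibre and at least one in every fibre, as required.
\end{proof}

Let $X_i$ be the Fano variety associated with $\cY_i$. Its graded ring is
\begin{equation}\label{eq:ring}
R_i=\CC[x,y_{jl}\,:\,j\neq i]\big/(f_0,f_1,f_2,f_3),
\end{equation}
where each $t_u$ is replaced by $T_u(x)$ and $\deg y_{jl}=w\theta_j$. All four relations have larger degree than all the generators. We also write $\psi_{ij}$ for the induced map $X_i\rmap X_j$.

\begin{proposition}\label{prop:untwist}
Every birational map $\varphi$ from $X_0$ to a Mori fibre space is a composition of maps $\psi_{ij}$, followed by an isomorphism.
\end{proposition}

\begin{proof}
Let $\cM$ be the system attached to $\varphi$ in Theorem \ref{thm:NF}, and write $[\cM]=\sum q_lh_l$. If some $q_j$ is negative, apply $\psi_{0j}$. By \eqref{eq:flop}, this changes the sum of the coefficients by $(3p-8)q_j<0$. That sum is always a non-negative integer, by Lemma \ref{lem:tensorframe}. After finitely many such steps, we therefore reach some $X_i$ on which all coefficients are non-negative. Now apply Corollary \ref{cor:canonical} and Theorem \ref{thm:NF}.
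\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pliability}]
Take case (A). By Proposition \ref{prop:untwist}, the Mori fibre spaces birational to $X_0$ are exactly the $X_i$, and these have index $\iota$. The variety $X_i$ determines the graded ring $R_i$, and hence the degrees of its minimal generators. By \eqref{eq:ring}, $w\theta_j$ is one of these degrees if and only if $j\neq i$. So the $p$ varieties $X_i$ are pairwise non-isomorphic.
\end{proof}

\subsection{Free groups}
We now take case (B), with $p=2k+1$, and put $X=X_0$. Shifting the slots gives isomorphisms $\sigma\colon X_i\to X_{i+1}$, with $\sigma^p=\mathrm{id}$ and $\sigma\psi_{ij}=\psi_{i+1,j+1}\sigma$. Hence $X$ is birationally rigid by Proposition \ref{prop:untwist}.

\begin{lemma}\label{lem:noaut}
The group $\Aut(X)$ is trivial.
\end{lemma}

\begin{proof}
Lift an automorphism to a graded automorphism $\gamma$ of $R_0$ of finite order, as in Remark \ref{rem:aut}. By \eqref{eq:ring}, it is given by a unique substitution
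\[
x\mapsto\alpha x,\qquad y\mapsto\beta y+g(x),
\]
with $\beta$ a constant matrix. This substitution preserves $\langle f_1,f_2,f_3\rangle$, the lowest degree part of the ideal. Introduce variables $\xi=(\xi_1,\xi_2,\xi_3)$. There is then a linear substitution $\beta_0$ in $\xi$ which, together with $\gamma$, fixes $f_\xi=\sum_l\xi_lf_l$.

The part of $f_\xi$ of highest degree in $y$ is $\sum_uT_u(x)\,Q_u(\xi,y)$. Here $u$ runs over the cyclic classes of words without the letter $0$, and $Q_u$ is the sum of the monomials $\xi_{u_0}\prod_{j\neq0}y_{ju_j}$ over the class. The $Q_u$ are linearly independent, so $\alpha$ preserves the span of these $T_u$, which are general forms of degree $w$. By Lemma \ref{lem:forms}, $\alpha$ is scalar, and we may assume that $\alpha=1$. It follows that $(\beta_0,\beta)$ fixes every $Q_u$.

For each linear form $\ell$ on $\CC^3$, the product $\ell(\xi)\prod_{j\neq0}\ell(y_j)$ is a linear combination of the $Q_u$. So $(\beta_0,\beta)$ permutes its factors up to constants. There are finitely many permutations, and each works for a closed set of $\ell$, so one of them works for all $\ell$. A linear map that preserves every line is scalar. Hence
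\[
\xi\mapsto\lambda_0\xi,\qquad y_j\mapsto\lambda_jy_{\pi(j)},
\]
for constants $\lambda_j$ and a permutation $\pi$. Let $u$ have letter $1$ at $0$, letter $2$ at $j$, and letter $3$ elsewhere. Then $Q_u$ has just one monomial containing $\xi_1$. This forces $\pi(j)=j$ and $\prod_{l\in\ZZ/p}\lambda_l=1$.

Finally, fix $j\neq0$, and let $u'$ have letter $0$ at $j$ and letter $1$ elsewhere. Compare the coefficients of $\xi_1\prod_{l\neq0,j}y_{l1}$ in $f_\xi$ before and after the substitution. We find that $(1-\lambda_j^{-1})T_{u'}$ lies in the ideal generated by the $T_u$ whose word has no letter $0$. Since all the forms $T_u$ together make up a regular sequence, $\lambda_j=1$. So $\gamma$ is the substitution $y\mapsto y+g(x)$. It has finite order, hence $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
For $j\neq0$, put $\tau_j=\sigma^{-j}\psi_{0j}\in\Bir(X)$. Then $\tau_{-j}=\tau_j^{-1}$, and
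\begin{equation}\label{eq:word}
\tau_{j_N}\cdots\tau_{j_1}=\sigma^{-i_N}\psi_{i_{N-1}i_N}\cdots\psi_{i_0i_1},\qquad i_l=j_1+\dots+j_l,
\end{equation}
where $i_0=0$. By Proposition \ref{prop:untwist} and Lemma \ref{lem:noaut}, the elements $\tau_1,\dots,\tau_k$ generate $\Bir(X)$.

Consider a non-empty reduced word in these generators. In \eqref{eq:word}, being reduced means that $i_{l+1}\neq i_{l-1}$ for all $l$. Follow the class $\sum_{j\neq0}h_j$ along the maps $\psi_{i_{l-1}i_l}$. We claim that after step $l\geq1$, the coefficient of $h_{i_{l-1}}$ is some $-c<0$, and all other coefficients are at least $2c$.

For $l=1$ this is immediate from \eqref{eq:flop}. Suppose that it holds after step $l$. Since $i_{l+1}\neq i_{l-1}$, the coefficient $c'$ of $h_{i_{l+1}}$ is at least $2c$. After the next step, $h_{i_l}$ has coefficient $-c'$, and every other coefficient is at least $-c+3c'\geq2c'$. This proves the claim.

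The word therefore sends $\sum h_j$ to a class with a negative coefficient. In particular it acts non-trivially on $\CC(\hY)=\CC(X)(x''_1/x'_1)$. Since it fixes the variables $x$, it acts non-trivially on $\CC(X)$. Thus $\tau_1,\dots,\tau_k$ generate $\Bir(X)$ freely.
\end{proof}

\subsection{Cubes of elliptic curves}
Let $S=\Spec\CC[t_4,t_6]$, with $\deg t_j=j$. Let $\cY$ be the threefold fibre product over $S$ of the projective Weierstrass family
\[
v^2=u^3+t_4u+t_6,\qquad\deg u=2,\quad\deg v=3.
\]
We write its points as $(P_1,P_2,P_3)$, with $P_i=(u_i,v_i)$, and we let $P_0$ be the origin. For $0\leq i<j\leq3$, let $E_{ij}$ be the divisor $\{P_i=P_j\}$.

\begin{lemma}
The variety $\cY$ is a Calabi--Yau family.
\end{lemma}

\begin{proof}
It is a local complete intersection, flat over $S$ with integral fibres, regular in codimension one, and its dualizing sheaf is trivial. We must show that it is terminal. Near a point at which exactly $j$ of the $P_i$ are singular points of the cubic, $\cY$ is smooth over the $j$-fold fibre product.

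If the cubic is nodal, this fibre product is analytically the product of a smooth curve and $\{\zeta_1\zeta_1'=\dots=\zeta_j\zeta_j'\}$. The latter is the Gorenstein toric variety defined by the cone over the unit $j$-cube. It is terminal, because the only lattice points of the cube are its vertices.

The cuspidal fibre lies in the Cartier divisor $Z=\{t_4=0\}$. Locally, $Z$ is smooth over a normal variety $\{v_1^2-u_1^3=\dots=v_j^2-u_j^3\}$ with $j\leq3$. Via $U_i=u_i^3$ and $V_i=v_i^2$, this variety is a finite crepant cover of the linear space $\{V_1-U_1=\dots=V_j-U_j\}$ with boundary
\[
\sum_i\left(\tfrac23\{U_i=0\}+\tfrac12\{V_i=0\}\right).
\]
A weighted hyperplane arrangement is klt when every intersection of its hyperplanes has total weight smaller than its codimension. An intersection contained in $l\geq1$ complete pairs $\{U_i=V_i=0\}$ lies in no other hyperplane. It has codimension $l+1$ and weight $7l/6<l+1$. In all other cases the hyperplanes involved are independent.

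So $Z$ is klt, and $(\cY,Z)$ is plt near $Z$. An exceptional divisor $G$ with centre in $Z$ therefore satisfies $A_\cY(G)>\ord_GZ\geq1$.
\end{proof}

The next lemma is a direct form of the description of four-pointed genus one curves in \cite{LP}.

\begin{lemma}
The six divisors $E_{ij}$ form a frame, with degrees $1,1,1,2,2$ and $\kappa=3$.
\end{lemma}

\begin{proof}
Let $\cY^\circ$ be the open subset where $u_1,u_2,u_3$ are finite and distinct. Put
\[
s_1=\frac{v_2+v_3}{u_3-u_2},\qquad s_2=\frac{v_3+v_1}{u_1-u_3},\qquad s_3=\frac{v_1+v_2}{u_2-u_1}.
\]
Solving these equations expresses the $v_i$ as polynomials in $s$ and $u$. Three points with distinct $u_i$ lie on a common Weierstrass cubic exactly when the two expressions
\begin{align*}
t_4&=s_3(v_2-v_1)-(u_1^2+u_1u_2+u_2^2),\\
t_4&=s_2(v_1-v_3)-(u_1^2+u_1u_3+u_3^2)
\end{align*}
agree. Their difference is
\[
(u_3-u_2)(s_1s_2+s_2s_3+s_3s_1+u_1+u_2+u_3).
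\]
The second factor defines an affine space $\Aff$ with coordinates $s_1,s_2,s_3,u_1,u_2$. We obtain a morphism $\Aff\to\cY$, which identifies $\cY^\circ$ with the complement of the three prime divisors $\{u_i=u_j\}\subset\Aff$.

The open set $\cY^\circ$ is dense in every fibre over $S$. So the divisors in its complement are the $E_{ij}$ and the three divisors $\{P_i=-P_j\}$, $1\le i<j\le 3$. The first expression for $t_4$ shows that $s_3$ is regular at the generic point of $\{P_1=-P_2\}$. The other coordinates are clearly regular there, so $\Aff\to\cY$ is an isomorphism over that point. By symmetry, the three divisors $\{P_i=-P_j\}$ correspond to the three divisors $\{u_i=u_j\}$.
\end{proof}

The associated Fano variety $X$ is a weighted complete intersection of codimension two. We have $\cY_L=\cE^3$, where $\cE$ is the elliptic curve $v^2=u^3+T_4u+T_6$ over $L$. The action of $\GL_3(\ZZ)$ on the generic fibre of $\cY\to S$ commutes with $\Gm$. It therefore embeds $\GL_3(\ZZ)$ in $\Bir(X)$.

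\begin{proof}[Proof of Theorem \ref{thm:GL}]
To a divisor class on $\cE^3$ we attach a function $Q$ on $\ZZ^3$: the value $Q(\xi)$ is the degree of the pullback of the class under $P\mapsto(\xi_1P,\xi_2P,\xi_3P)$. For $E_{ij}$ this function is $(\xi_i-\xi_j)^2$, with $\xi_0=0$. These six quadratic forms are linearly independent. Since the $[E_{ij}]$ generate $\Pic(\cE^3)$, they form a basis of it, and the only numerically trivial class is zero. In particular $\cE(L)=0$.

Let $\cM$ be a mobile system on $X$. Effective divisors on an abelian variety are nef, so the form $Q$ of $[\cM]$ is positive semidefinite. We apply Selling's reduction (see \cite{CS}). Consider the quadruples $(\mathbf b_0,\dots,\mathbf b_3)$ that generate $\ZZ^3$ and have sum zero, and choose one that minimizes $\sum Q(\mathbf b_i)$. Replacing it by
\[
(-\mathbf b_0,\ \mathbf b_1,\ \mathbf b_0+\mathbf b_2,\ \mathbf b_0+\mathbf b_3)
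\]
changes this sum by $-2\langle \mathbf b_0,\mathbf b_1\rangle$, where $\langle\,,\rangle$ is the bilinear form of $Q$. By minimality and symmetry, $\langle \mathbf b_i,\mathbf b_j\rangle\leq0$ for all $i\neq j$. After applying an element of $\GL_3(\ZZ)$ to $\cM$, we may assume that $\mathbf b_1,\mathbf b_2,\mathbf b_3$ is the standard basis. Then
\[
[\cM]=-\sum_{i<j}\langle \mathbf b_i,\mathbf b_j\rangle\,[E_{ij}]
\]
has non-negative coefficients. By Corollary \ref{cor:canonical} and Theorem \ref{thm:NF}, the variety $X$ is birationally rigid, and $\Bir(X)$ is generated by $\GL_3(\ZZ)$ and $\Aut(X)$.

It remains to show that $\Aut(X)\subset\GL_3(\ZZ)$. Lift an automorphism to $\gamma$ as in Remark \ref{rem:aut}, and let $\alpha$ be its restriction to $\CC[x]$. Then $\cE^3$ and $(\alpha^*\cE)^3$ are birational over $L$, hence isomorphic as abelian varieties. The $j$-invariant of $\cE$ is not constant. So, over $\overline L$, the group $\operatorname{Hom}(\cE,\alpha^*\cE)$ is generated by a single isogeny. The isomorphism of cubes factors through the cube of this isogeny, so the isogeny is an isomorphism.

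It follows that $\alpha$ fixes $T_4^3/T_6^2$. Since $T_4$ and $T_6$ are coprime, $\alpha$ preserves the line $\CC T_4$. By Lemma \ref{lem:forms} it is scalar, and we may assume that $\alpha=1$. Then $\gamma$ is a birational self-map of $\cE^3$ over $L$. It thus belongs to $\cE(L)^3\rtimes\GL_3(\ZZ)=\GL_3(\ZZ)$.
\end{proof}

\subsection{Scope of the construction}
Corollaries \ref{cor:Fano} and \ref{cor:canonical} apply to any framed Calabi--Yau family. To determine the Mori fibre spaces birational to the resulting Fano variety, one only needs to move each mobile class on the generic fibre into the cone spanned by a frame.

The varieties we obtain are singular, and \eqref{eq:parameters} makes their dimension large. Our results therefore do not decide whether a smooth Fano variety, or a Fano threefold, can have a non-trivial torsion-free birational group. They also leave open the three-dimensional question on the index in \cite{DO}.

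\end{document}
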